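\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\newcounter{mycount}
\newenvironment{ilist}{\begin{list}{\rm(\roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\begin{document}

\title[Wald for arbitrary times]{Wald for arbitrary times:
all laws and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the partial sums of i.i.d.\ random variables $X_i$, and let $T$
be a random time that may depend on the whole sequence. Holroyd, Peres and
Steif found matching moment conditions on $X_1\ge0$ and $T$ under which
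$\E S_T$ is finite. We solve the problem for every pair of laws: an explicit
series gives the largest possible $L^p$ norm of $S_T$ up to universal
constants, for all $p\ge1$ and for summands of either sign. We also prove that
\[
\E S_T\le \E T\cdot\E X_1+\E\psi(T)+\sum_{n\ge1}\E(X_1-\psi(n))^+
\]
for nonnegative summands and every convex $\psi\geq0$ with $\psi(0)=0$, and
that the last term is optimal. A companion inequality gives the best constant
in the Holroyd--Peres--Steif theorem for every exponent $1<\alpha\le2$. After
centering, their equivalence holds for exactly the exponents $1<\alpha<3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=X_1,X_2,\ldots$ be i.i.d.\ real random variables with finite mean
$\mu$, and put $S_n=X_1+\cdots+X_n$. By a \emph{random time} we mean any
random variable $T$ with values in $\{0,1,2,\ldots\}$. For an integrable
stopping time, Wald's identity \cite{wald} gives $\E S_T=\E T\cdot\E X$. A
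general random time can look into the future, and then $S_T$ need not even be
integrable. Holroyd, Peres and Steif \cite{HPS} proved that for $X\ge0$ and
$1<\alpha\le2$, the condition $\E X^\alpha<\infty$ holds if and only if
$\E S_T<\infty$ for every $T$ with $\E T^{1/(\alpha-1)}<\infty$, and that the
same is true with $X_T$ in place of $S_T$. They also matched the condition
$\E X\log^+X<\infty$ with exponential moments of $T$.

These results concern particular classes of times, and they assert only
finiteness. Suppose instead that we are given the law of $X$ and the law of
$T$. When is $S_T$ integrable whatever the dependence, and how large can its
mean be? Our main result answers the first question exactly and the second up
to a universal factor, with no regularity assumption on either law.

Define the quantiles
\begin{align*}
Q(v)&:=\inf\{x\ge0:\P(|X|>x)\le v\}, && 0<v<1,\\
n_j&:=\min\{n\ge0:\P(T>n)\le2^{-j}\}, && j=1,2,\ldots,
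\end{align*}
write $\kappa(k):=\E|S_k|$, and let
\begin{equation}\label{bj}
b_j:=\max_{1\le m\le\min(j,n_j)}
m\Bigl[\kappa\bigl(\lfloor n_j/m\rfloor\bigr)
+Q\Bigl(\frac{m\,2^{-j/m}}{n_j}\Bigr)\Bigr].
\end{equation}
Here $m$ is an integer, and $b_j:=0$ if $n_j=0$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For any
integrable $X$, any random time $T$ and any $p\in[1,\infty)$, the quantities
\[
V_p:=\sup_{T'}\bigl(\E|S_{T'}|^p\bigr)^{1/p},\qquad
H_p:=\Bigl(\sum_{j=1}^\infty2^{-j}b_j^p\Bigr)^{1/p},
\]
where $T'$ ranges over all random times with the law of $T$, satisfy
\[
C^{-1}H_p\le V_p\le CH_p.
\]
Moreover, $\E|S_{T'}|^p<\infty$ for every such $T'$ if and only if
$H_p<\infty$.
\end{theorem}

In the setting of \cite{HPS}, where $X\ge0$ and $p=1$, we have
$\kappa(k)=k\mu$. The theorem then says that, up to universal factors,
\begin{equation}\label{nonneg}
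\sup_{T'}\E S_{T'}\asymp\E T\cdot\E X+\sum_{j:\,n_j\ge1}2^{-j}
\max_{1\le m\le\min(j,n_j)}m\,Q\Bigl(\frac{m\,2^{-j/m}}{n_j}\Bigr).
\end{equation}
The formula is also explicit for nonconstant centered $X$, since
Klass \cite{K80} showed that $\kappa(k)$ is then within universal factors of
the solution $K$ of $k\,\E\min(X^2/K^2,|X|/K)=1$.

We do not determine the best $C$ in Theorem~\ref{thm:main}. When $T$ is
constrained through a moment rather than through its law, however, we obtain
optimal inequalities. Call $\psi:[0,\infty)\to[0,\infty)$ a \emph{convex cost}
if it is convex, $\psi(0)=0$, and $\psi$ is not identically zero.

\begin{theorem}\label{thm:convex}
Let $X\ge0$, let $\psi$ be a convex cost, and put
$\Phi(x):=\sum_{n\ge1}(x-\psi(n))^+$. Then every random time $T$ satisfies
\begin{equation}\label{young}
\E S_T\le\E T\cdot\E X+\E\psi(T)+\E\Phi(X).
\end{equation}
Among functions vanishing at $0$, $\Phi$ is the pointwise smallest one for
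which \eqref{young} holds for all $X\geq0$ and $T$. Furthermore, the following
are equivalent.
\begin{ilist}
\item $\E\Phi(X)<\infty$.
\item $\E S_T<\infty$ whenever $\E\psi(T)<\infty$.
\item $\E X_T<\infty$ whenever $\E\psi(T)<\infty$.
\end{ilist}
\end{theorem}

The choices $\psi(t)=t^{1/(\alpha-1)}$ and $\psi(t)=e^{ct}-1$ give the two
equivalences of \cite{HPS} for i.i.d.\ summands. Note that
$\E X_T\le\E\psi(T)+\E\Phi(X)$ is just a union bound. Inequality
\eqref{young} says that the same bound, with no loss, controls the excess of
the whole sum over Wald's value. For powers we find the best constant, and the
summands may have either sign.

\begin{theorem}\label{thm:constant}
Let $1<\alpha\le2$ and $\gamma:=\alpha/(\alpha-1)$. If $\E|X|^\alpha$ and
$\E T^{1/(\alpha-1)}$ are finite, then $S_T$ is integrable, and for every real
$a$,
\[
\bigl|\E S_T-\E T\cdot\E X\bigr|\le
\gamma^{1/\gamma}\,\bigl(\E|X-a|^\alpha\bigr)^{1/\alpha}
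\bigl(\E T^{1/(\alpha-1)}\bigr)^{1/\gamma}.
\]
The constant $\gamma^{1/\gamma}$ is best possible, even if $X$ takes only the
values $0$ and $1$, and $a=0$ or $a=\mu$.
\end{theorem}

The restriction $\alpha\le2$ in \cite{HPS} is forced by the drift $\mu T$,
which must be integrable. Once the drift is removed, Theorem~\ref{thm:main}
gives the full range of exponents and shows what happens at its endpoint. For
$p=1$ the range is $1<\alpha<3$.

\begin{theorem}\label{thm:range}
Let $1\le p<\alpha$ and $\beta:=p/(\alpha-p)$, and consider the following
statements.
\begin{ilist}
\item $\E|X|^\alpha<\infty$.
\item $\E|S_T-\mu T|^p<\infty$ whenever $\E T^\beta<\infty$.
\item $\E|X_T|^p<\infty$ whenever $\E T^\beta<\infty$.
\end{ilist}
If $\alpha<p+2$ then all three are equivalent. If $\alpha\ge p+2$ then
{\rm(i)} and {\rm(iii)} are equivalent, but {\rm(ii)} fails for every
nonconstant $X$. For nonconstant $X$ with $\E|X|^{p+2}<\infty$, we have
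$\E|S_{T'}-\mu T'|^p<\infty$ for all $T'$ with the law of $T$ if and only if
$\E(T\log^+T)^{p/2}<\infty$.
\end{theorem}

In Theorems~\ref{thm:convex} and~\ref{thm:range}, a single large summand is
responsible for any divergence in the range where the equivalences hold. This
is false for general laws, which is why \eqref{bj} involves a maximum over
$m$.

\begin{proposition}\label{prop:example}
There are $X\ge0$ and $T$, both with finite mean, such that
$\E\max_{i\le T'}X_i\le2$ for every $T'$ with the law of $T$, while
$\E S_{T'}=\infty$ for some such $T'$. For these laws, the series in
\eqref{nonneg} converges if only $m=1$ is allowed.
\end{proposition}

The results can be read in the language of prophets used in \cite{HPS}. A
player who leaves at time $T$ collects $S_T$. A gambler, who must use a
stopping time, earns $\mu\,\E T$ on average. A prophet who pays $\psi(T)$ for
waiting can gain at most $\E\Phi(X)$ beyond that amount, net of her payment.
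If instead the law of her departure time is prescribed, then she has an event
of probability about $2^{-j}$ on which she may use $n_j$ steps. Formula
\eqref{bj} describes a nearly optimal way to spend it. She divides the steps
into about $m$ blocks, and asks each block for either a favorable sign or one
large summand.

Several earlier results are close to ours. The proof in \cite{HPS} uses the
theorems of Hsu and Robbins \cite{HR} and Katz \cite{Katz}. Their extensions
by Baum and Katz \cite{BK} and Chow and Lai \cite{CL} also yield the
implication (i) $\Rightarrow$ (ii) of Theorem~\ref{thm:range} for
$\alpha<p+2$, though not optimal constants. For stopping times, Klass
\cite{K88} bounded moments of the stopped sum in terms of the separate laws of
the time and the summands. Inequalities at arbitrary random times for
continuous processes were studied by Barlow, Jacka and Yor \cite{BJY}, and
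bounds on $\E X_T$ for bounded $T$ by Jiao, Han and Weissman \cite{JHW}. For a
deterministic number of summands, two-sided tail and moment estimates are due
to Hahn and Klass \cite{HK}, Lata{\l}a \cite{L}, and Hitczenko and
Montgomery-Smith \cite{HM}. Our Lemmas~\ref{lem:upper} and~\ref{lem:lower} are
estimates of that kind, in a form suited to building a random time.

Theorems~\ref{thm:convex} and~\ref{thm:constant} start from Kingman's bound
\cite{King} on the mean waiting time in a queue, which by itself gives the
inequality of Theorem~\ref{thm:constant} for $\alpha=2$. We sharpen that bound
for nonnegative summands. We then pass to a convex cost by splitting the cost
into hinge functions and splitting the summands to match.

Throughout, $S_0=X_0=0$, and the probability space may be enlarged by
independent randomness. The standing assumption $\E|X|<\infty$ loses nothing,
as the time $T\equiv1$ shows. We write $A\asymp B$ when each side is at most a
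constant multiple of the other.

\section{The case of a linear cost and Kingman's bound}

Part (i) of the next lemma is Kingman's inequality \cite{King}. We include
his second moment argument, because part (ii) is obtained by modifying it.

\begin{lemma}\label{lem:linear}
Let $d>0$ and $W:=\sup_{n\ge0}\bigl(S_n-n(\mu+d)\bigr)$.
\begin{ilist}
\item $\E W\le\Var X/(2d)$.
\item If $X\ge0$, then $\E W\le\sum_{n\ge1}\E(X-nd)^+$.
\end{ilist}
\end{lemma}

\begin{proof}
We may assume that $d=1$ and $\E X^2<\infty$, since both bounds are infinite
when $\E X^2=\infty$. Let $B_1,B_2,\ldots$ be bounded i.i.d.\ variables with
mean $\mu$, independent of $(X_i)$, and set
\[
W_n:=\max_{0\le k\le n}\sum_{i=1}^k(X_i-B_i-1).
\]
Conditioning on $(X_i)$ and applying Jensen's inequality gives
$\E W\le\sup_n\E W_n$. Put $Z:=W_n+X_{n+1}$ and $Y:=Z-B_{n+1}-1$. Then $Y^+$
has the law of $W_{n+1}$. Since $W_{n+1}\ge W_n$, the negative part
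$I:=Y^+-Y$ satisfies
\[
\E I=\E W_{n+1}-\E W_n+1\ge1.
\]
Also
\[
\E W_n^2\le\E Y^2-\E I^2
=\E W_n^2-2\E W_n+1+\Var X+\Var B_1-\E I^2,
\]
so that
\begin{equation}\label{kingman}
2\E W_n\le\Var X+\Var B_1+1-\E I^2.
\end{equation}
Taking $B_i\equiv\mu$ and using $\E I^2\ge(\E I)^2\ge1$ proves (i).

For (ii), replace $X_i$ by $\lfloor X_i+U_i\rfloor$, where the $U_i$ are
independent and uniform on $[0,1]$. The conditional mean of the new variable
is $X_i$, so $\E W$ does not decrease. The right side of (ii) is unchanged,
because $\sum_{n\geq1}(x-n)^+$ is linear between consecutive integers. We may
therefore assume that $X$ is integer-valued, and we must show that
$2\E W\le\E X^2-\mu$.

If $\mu\ge1$, this follows from (i). If $\mu<1$, let the $B_i$ take values
$0$ and $1$. Then $Z$ is a nonnegative integer independent of $B_{n+1}$, and
$I=(1+B_{n+1}-Z)^+$. With $\pi:=\P(Z=0)$ we get
\[
1\le\E I\le(1+\mu)\pi+\mu(1-\pi)=\pi+\mu.
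\]
As $I\in\{0,1,2\}$, it follows that
\[
\E I^2=\E I+2\P(I=2)=\E I+2\mu\pi\ge1+2\mu(1-\mu).
\]
Now \eqref{kingman} gives $2\E W_n\le\Var X-\mu(1-\mu)=\E X^2-\mu$.
\end{proof}

\section{The case of a convex cost}

In this section we prove Theorems~\ref{thm:convex} and~\ref{thm:constant}.
The inequalities in both come from the following extension of
Lemma~\ref{lem:linear}.

\begin{lemma}\label{lem:convex}
Let $\psi$ be a convex cost and $W:=\sup_{n\ge0}(S_n-n\mu-\psi(n))$.
\begin{ilist}
\item $\E W\le\int_0^\infty\E(|X|-\psi(t))^+\,dt$.
\item If $X\ge0$, then $\E W\le\sum_{n\ge1}\E(X-\psi(n))^+$.
\end{ilist}
\end{lemma}

\begin{proof}
Interpolating $\psi$ linearly between the integers does not change $W$ or the
sum, and does not increase the integral. So we may assume that
\[
\psi(t)=\sum_s d_s(t-s)^+,
\]
where $s$ runs over a nonempty set of nonnegative integers and each $d_s>0$.
For $x\ge0$ define
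\[
\tau(x):=\max\{t:\psi(t)\le x\},\qquad f_s(x):=d_s(\tau(x)-s)^+.
\]
Since $\psi(\tau(x))=x$, we have $\sum_sf_s(x)=x$, and in particular
$f_s(0)=0$. Extend each $f_s$ to an odd function. The differences
$|f_s(x)|-d_s(t-s)^+$ are all nonnegative if $t\le\tau(|x|)$, and all
nonpositive otherwise. Hence
\begin{equation}\label{split}
(|x|-\psi(t))^+=\sum_s\bigl(|f_s(x)|-d_s(t-s)^+\bigr)^+,\qquad t\ge0.
\end{equation}

Put $\xi_i^s:=f_s(X_i)-\E f_s(X)$ and $R_n^s:=\xi^s_1+\cdots+\xi^s_n$. Since
$\sum_s\E|f_s(X)|=\E|X|<\infty$, we have $S_n-n\mu=\sum_sR_n^s$. Therefore
$W\le\sum_sW^s$, where
\begin{align*}
W^s&:=\sup_{n\ge0}\bigl(R_n^s-d_s(n-s)^+\bigr)\\
&\le\sum_{i=1}^s(\xi_i^s)^++\sup_{k\ge0}\bigl(R^s_{s+k}-R^s_s-d_sk\bigr).
\end{align*}
Note that $\E(\xi_i^s)^+=\frac12\E|\xi_i^s|\le\E|f_s(X)|$. By
Lemma~\ref{lem:linear}(i),
\[
\E W^s\le s\,\E|f_s(X)|+\frac{\E f_s(X)^2}{2d_s}
=\int_0^\infty\E\bigl(|f_s(X)|-d_s(t-s)^+\bigr)^+dt.
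\]
If $X\ge0$, Lemma~\ref{lem:linear}(ii) gives instead
\begin{align*}
\E W^s&\le s\,\E f_s(X)+\sum_{k\ge1}\E(f_s(X)-d_sk)^+\\
&=\sum_{n\ge1}\E\bigl(f_s(X)-d_s(n-s)^+\bigr)^+.
\end{align*}
Summing over $s$ and using \eqref{split} proves both claims.
\end{proof}

For the converse implications we need a lemma about a single summand. As in
\cite{HPS}, the time we construct is a last exceedance time, with thresholds
chosen by a gliding hump argument.

\begin{lemma}\label{lem:last}
Let $Y=Y_1,Y_2,\ldots$ be i.i.d.\ and nonnegative, let $Y_0=0$, and let
$\psi\ge0$ be nondecreasing and unbounded. Then $\E Y_T<\infty$ for all $T$
with $\E\psi(T)<\infty$ if and only if
$\sum_{n\ge1}\E(Y-c\psi(n))^+<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
Sufficiency follows from
$Y_T\le c\psi(T)+\sum_{n\geq1}(Y_n-c\psi(n))^+$. Suppose now that the series
diverges for every $c$. If $\E Y=\infty$, take $T\equiv1$. Otherwise, starting
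from a positive integer at which $\psi\ge1$, choose consecutive finite
intervals of integers $I_1,I_2,\ldots$ such that
\[
1\le\sum_{n\in I_\ell}\E\bigl(Y\ind[Y>2^\ell\psi(n)]\bigr)\le1+\E Y.
\]
Put $h_n:=2^\ell\psi(n)$ for $n\in I_\ell$. With $n$ ranging over
$\bigcup_\ell I_\ell$, we have
\[
\sum_n\P(Y>h_n)\le\sum_n\psi(n)\P(Y>h_n)\le\sum_\ell2^{-\ell}(1+\E Y)<\infty.
\]
Thus $T:=\max\{n:Y_n>h_n\}$, taken to be $0$ if the set is empty, is a.s.\
finite and satisfies $\E\psi(T)<\infty$. On the other hand,
\[
\E Y_T=\sum_n\E\bigl(Y\ind[Y>h_n]\bigr)\prod_{k>n}\P(Y\le h_k)=\infty,
\]
because the product tends to $1$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
With $W$ as in Lemma~\ref{lem:convex}, we have $S_T\le\mu T+\psi(T)+W$. So
part (ii) of that lemma gives \eqref{young}.

To see that $\Phi$ is minimal, fix $x>0$ and $N\geq0$. Let $X$ equal $x$ with
probability $r$, and $0$ otherwise. Let $T$ be the first $n\le N$ with
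$X_n=x$, or $0$ if there is none. As $r\to0$,
\begin{equation}\label{rare}
\begin{gathered}
\E S_T=rNx+O(r^2),\qquad \E T\cdot\E X=O(r^2),\\
\E\psi(T)=r\sum_{n=1}^N\psi(n)+O(r^2).
\end{gathered}
\end{equation}
Hence any function that vanishes at $0$ and can replace $\Phi$ in
\eqref{young} is at least $\sum_{n=1}^N(x-\psi(n))$ at $x$. The maximum of
this expression over $N$ is $\Phi(x)$.

By convexity, $\E\psi(T)<\infty$ implies $\E T<\infty$. So \eqref{young}
shows that (i) implies (ii), and (ii) implies (iii) because $X_T\le S_T$. If
(iii) holds, Lemma~\ref{lem:last} provides a positive integer $c$ with
$\sum_n\E(X-c\psi(n))^+<\infty$. Since $\psi(cn)\ge c\psi(n)$ and $\psi$ is
nondecreasing,
\[
\Phi(x)\le cx+c\sum_{n\ge1}(x-c\psi(n))^+,
\]
and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Put $\beta:=1/(\alpha-1)\ge1$, $A:=\E T^\beta$ and $D:=\E|X-a|^\alpha$. We may
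assume that $A,D>0$. For $c>0$ and $x\geq0$,
\[
\int_0^\infty(x-ct^\beta)^+dt=\frac{x^\alpha}{\alpha c^{\alpha-1}}.
\]
Apply Lemma~\ref{lem:convex}(i) with $\psi(t)=ct^\beta$ to the summands
$X_i-a$, and then to $a-X_i$. This gives
\[
\max\bigl\{\E(S_T-\mu T)^+,\ \E(\mu T-S_T)^+\bigr\}
\le cA+\frac{D}{\alpha c^{\alpha-1}}.
\]
At $c=(D/(\gamma A))^{1/\alpha}$ the right side equals
$\gamma^{1/\gamma}D^{1/\alpha}A^{1/\gamma}$, which proves the inequality.

For optimality, use the example in \eqref{rare} with $x=1$ and
$\psi(t)=t^\beta$. Whether $a=0$ or $a=\mu$, we have $D\sim r$ as $r\to0$. So
the best constant is at least $N/(\sum_{n=1}^Nn^\beta)^{1/\gamma}$. Since
$\beta+1=\gamma$, this tends to $\gamma^{1/\gamma}$ as $N\to\infty$.
\end{proof}

\section{The case of a prescribed law}

We now prove Theorem~\ref{thm:main}. Let $q(u):=\min\{n\geq0:\P(T>n)\le u\}$.
The function $q$ is nonincreasing, $q(2^{-j})=n_j$, and $q(U)$ has the law of
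$T$ when $U$ is uniform on $(0,1)$. Splitting $(0,1)$ into dyadic intervals
shows that, for nondecreasing $f\ge0$,
\begin{equation}\label{dyadic}
\E f(T)\le\sum_{j\ge1}2^{-j}f(n_j)\le2\,\E f(T).
\end{equation}
We separate the two parts of \eqref{bj} by writing
\[
b_j':=\max_m\, m\,\kappa(\lfloor n_j/m\rfloor),\qquad
b_j'':=\max_m\, m\,Q(m2^{-j/m}/n_j),
\]
with the same range of $m$ as there. Both are $0$ if $n_j=0$, and
$b_j\le b_j'+b_j''$.

The first lemma bounds the walk up to time $n_j$. Its last step is the
classical exit time argument of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lemma}\label{lem:upper}
If $\mu=0$, then
$\P\bigl(\max_{i\le n_j}|S_i|>188\,b_j\bigr)\le3\cdot2^{-j}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $n=n_j$ and $b=b_j$. We may assume that $n\ge1$ and that $X$ is not
a.s.\ zero, so that $b>0$. Let $M$ be the largest power of $2$ not exceeding
$\min(j,n)$, and put $k:=\lfloor n/M\rfloor\ge n/(2M)$. By \eqref{bj},
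\begin{equation}\label{known}
\kappa(k)\le\frac bM,\qquad
\P\Bigl(|X|>\frac bm\Bigr)\le\frac{m2^{-j/m}}n\quad(1\le m\le M).
\end{equation}
We treat the large, medium and small summands in turn.

By \eqref{known} with $m=1$, the probability that $|X_i|>b$ for some $i\le n$
is at most $2^{-j}$.

Next let $Y_i:=|X_i|\ind[b/M<|X_i|\le b]$. The intervals $(b/m,2b/m]$ with
$m=2,4,8,\ldots,M$ cover $(b/M,b]$, so
\[
\E\,2^{jY_1/(2b)}\le1+\sum_{m=2,4,\ldots,M}2^{j/m}\,\frac{m2^{-j/m}}n
\le1+\frac{2M}n.
\]
By independence and Markov's inequality, and since $M\le j$ and $e^2<8$,
\[
\P(Y_1+\cdots+Y_n>8b)\le2^{-4j}e^{2M}\le2^{-j}.
\]

It remains to show that the walk $S_i'$ with steps $X_i\ind[|X_i|\le b/M]$
satisfies
\begin{equation}\label{small}
\P\Bigl(\max_{i\le n}|S_i'|>180\,b\Bigr)\le2^{-j}.
\end{equation}
If $n\le j$, then $M>n/2$ and the maximum is at most $2b$. So suppose that
$n>j$, in which case $j/2<M\le j$. Put $\tau_0:=0$ and
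\[
\tau_{r+1}:=\inf\{i>\tau_r:|S_i'-S'_{\tau_r}|>4b/M\},
\]
allowing the value $\infty$. Doob's inequality and \eqref{known} give
\[
\P(\tau_1\le k)\le\P\Bigl(\max_{i\le k}|S_i|>\frac{4b}M\Bigr)
+k\,\P\Bigl(|X|>\frac bM\Bigr)\le\frac14+2^{-j/M}\le\frac34.
\]
Hence $\E e^{-\tau_1/k}\le\frac34+\frac1{4e}<e^{-1/6}$. By the strong Markov
property, and since $n/k\le2j$,
\[
\P(\tau_{18j}\le n)\le e^{n/k}e^{-3j}\le e^{-j}.
\]
Up to and including time $\tau_{r+1}$, the walk moves at most $5b/M$ away
from $S'_{\tau_r}$. So on the event $\tau_{18j}>n$ we have
$\max_{i\le n}|S_i'|\le18j\cdot5b/M\le180\,b$, which proves \eqref{small}.
\end{proof}

For the lower bound we use an inequality of Montgomery-Smith
\cite[Theorem~1 and the proof of Corollary~4]{MS}. For any i.i.d.\ summands,
any $n\geq1$ and any $x>0$,
\begin{equation}\label{ms}
\P\Bigl(\max_{i\le n}|S_i|>x\Bigr)\le9\,\P(|S_n|>x/30).
\end{equation}

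\begin{lemma}\label{lem:lower}
Let $\delta:=1/43200$. If $b_j''>0$ and $n\ge n_j$, then
\[
\P(|S_n|>\delta b_j'')\ge\delta2^{-j}.
\]
\end{lemma}

\begin{proof}
Let $m$ attain the maximum in $b_j''$, and put
\[
w:=2^{-j/m}\le\tfrac12,\qquad x:=Q(mw/n_j),\qquad k:=\lfloor n_j/m\rfloor.
\]
Then $b_j''=mx$ and $k\,\P(|X|\ge x)\ge kmw/n_j\ge w/2$. So with probability
at least $1-e^{-w/2}\ge w/4$, some $i\le k$ has $|X_i|\ge x$. On this event
$\max_{i\le k}|S_i|\geq x/2>x/3$. By \eqref{ms}, there is a sign
$\epsilon\in\{-1,1\}$ such that
\[
\P(\epsilon S_k>x/90)\ge w/72.
\]
Let $r:=\max(1,\lfloor m/8\rfloor)\ge m/16$. Considering $r$ consecutive
blocks of length $k$, we obtain
\[
\P(|S_{rk}|>rx/90)\ge(w/72)^r\ge w^m/72=2^{-j}/72.
\]
The second inequality is clear if $r=1$. Otherwise it follows from
$w/72\ge w^8$ and $8r\le m$. Since $rk\le n$ and $16\cdot90\cdot30=43200$,
another application of \eqref{ms} finishes the proof.
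\end{proof}

We must combine estimates at different scales into one time with the
prescribed law. Let $N_1,N_2,\ldots$ be independent of each other and of
$(X_i)$, with $N_j$ distributed as $q(U)$ for $U$ uniform on
$(2^{-j-1},2^{-j}]$. Thus $n_j\le N_j\le n_{j+1}$.

\begin{lemma}\label{lem:glue}
If $A_1,A_2,\ldots$ are disjoint events with $\P(A_j\mid N_j)\le2^{-j-1}$,
then $V_p^p\ge\sum_j\E\bigl(|S_{N_j}|^p\ind_{A_j}\bigr)$.
\end{lemma}

\begin{proof}
Since $\sum_j2^{-j-1}\P(N_j=n)\le\P(T=n)$, the numbers
\[
\nu(n):=\P(T=n)-\sum_j\P(A_j\cap\{N_j=n\})
\]
are nonnegative. Their sum is $1-\P(\bigcup_jA_j)\geq\frac12$. Set $T':=N_j$
on $A_j$. Outside $\bigcup_jA_j$, let $T'$ be an independent sample from the
normalization of $\nu$. Then $T'$ has the law of $T$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants in this proof are universal. We first reduce to the case
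$\mu=0$. Suppose that $\mu\ne0$. Let a tilde denote quantities defined from
$X-\mu$, and put $D:=|\mu|(\E T^p)^{1/p}$. Taking $T'$ independent of $(X_i)$
shows that $V_p\ge D$. With Minkowski's inequality this gives
$V_p\asymp\widetilde V_p+D$. Similarly, $b_j\ge\kappa(n_j)\ge|\mu|n_j$ and
$|b_j-\widetilde b_j|\le2|\mu|n_j$, so \eqref{dyadic} gives
$H_p\asymp\widetilde H_p+D$. We therefore assume from now on that $\mu=0$.

For the upper bound, we split according to whether $T'>n_j$, as in \cite{HPS}.
Lemma~\ref{lem:upper} gives $\P(|S_{T'}|>188\,b_j)\le4\cdot2^{-j}$. So the
decreasing rearrangement of $|S_{T'}|$ is at most $188\,b_j$ on
$[4\cdot2^{-j},8\cdot2^{-j})$. These intervals, for $j\ge3$, cover $(0,1)$,
and hence $V_p^p\le4\cdot188^pH_p^p$.

For the lower bound we make two constructions, the first for $b_j'$. Fix $j$
with $n_j\ge1$, and let $m$ attain the maximum in $b_j'$. Put
$k:=\lfloor n_j/m\rfloor$ and $r_j:=\lceil m/2\rceil\le(j+1)/2$. Let $z$ be a
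median of $S_k$. Using independent randomness to break ties, choose an event
$G$ of probability $\frac12$ with $\{S_k>z\}\subseteq G\subseteq\{S_k\ge z\}$.
Since $\E S_k=0$, we have $|z|\le\E|S_k-z|$, and
\[
\E(S_k\mid G)=\E|S_k-z|\ge\kappa(k)/2.
\]
Let $G_j$ be the event that each of the first $r_j$ blocks of length $k$
satisfies its own independent copy of $G$. Then $\P(G_j)=2^{-r_j}$. Because
\[
\sum_j2^{r_j-j-2}\le2^{-3/2}\sum_{j\ge1}2^{-j/2}<1,
\]
there is a random variable $J$, independent of everything so far, with
$\P(J=j)=2^{r_j-j-2}$ for each $j$ under consideration. The events
$A_j:=G_j\cap\{J=j\}$ are disjoint, and $\P(A_j\mid N_j)=2^{-j-2}$. Given
$A_j$, the summands after time $r_jk\le N_j$ still have mean zero and are
independent of $N_j$. Therefore
$\E(S_{N_j}\mid A_j)\ge r_j\kappa(k)/2\ge b_j'/4$. Jensen's inequality and
Lemma~\ref{lem:glue} give
\begin{equation}\label{low1}
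V_p^p\ge\frac14\sum_j2^{-j}(b_j'/4)^p.
\end{equation}

The second construction is for $b_j''$. Consider only indices $j$ of one fixed
parity with $b_j''>0$. By Lemma~\ref{lem:lower} and independent thinning,
there are events
\[
E_j\subseteq\{|S_{N_j}|>\delta b_j''\}\quad\text{with}\quad
\P(E_j\mid N_j)=\delta2^{-j}.
\]
The events $A_j:=E_j\setminus\bigcup_{i>j}E_i$ are disjoint and satisfy the
hypothesis of Lemma~\ref{lem:glue}. Moreover,
\[
\P(A_j)\ge\delta2^{-j}\Bigl(1-\frac14-\frac1{16}-\cdots\Bigr)
=\frac23\,\delta2^{-j}.
\]
Applying that lemma for each parity and averaging, we get
\begin{equation}\label{low2}
V_p^p\ge\frac\delta3\sum_j2^{-j}(\delta b_j'')^p.
\end{equation}
By Minkowski's inequality, \eqref{low1} and \eqref{low2} imply
$H_p\le(16+3\delta^{-2})V_p$.

Finally, suppose that $V_p=\infty$, with $\mu$ again arbitrary. Choose times
$T_\ell$ with the law of $T$ such that $\E|S_{T_\ell}|^p\ge2^\ell$, realized
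on one space by making them conditionally independent given $(X_i)$. Select
$T_\ell$ with probability $2^{-\ell}$, independently of everything else. The
resulting time $T'$ has the law of $T$, and $\E|S_{T'}|^p=\infty$.
\end{proof}

\section{The case of $\alpha>2$ and higher moments}

We first record a consequence of lacunarity. For $n_j\ge1$ put
$v_j:=2^{-j}/n_j$. Since $v_{j+1}\le v_j/2$, the intervals $(v_j/2,v_j]$ are
disjoint. So for nondecreasing $f\ge0$,
\begin{equation}\label{lacunary}
\sum_{j:\,n_j\ge1}v_jf(Q(v_j))\le2\int_0^1f(Q(v))\,dv=2\,\E f(|X|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We may assume that $\mu=0$. For fixed $c>0$, the sum
$\sum_{n\geq1}(y-cn^\beta)^+$ is of order $y^{1+1/\beta}=y^{\alpha/p}$ as
$y\to\infty$. Lemma~\ref{lem:last} with $Y=|X|^p$ thus shows that (i) and
(iii) are equivalent. Also (ii) implies (iii), since
$X_T=S_T-S_{(T-1)^+}$.

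Next we show that, for every $\alpha>p$,
\begin{equation}\label{jumps}
\E|X|^\alpha+\E T^\beta<\infty\quad\text{implies}\quad
\sum_j2^{-j}(b_j'')^p<\infty.
\end{equation}
For $y\ge0$ and $n\ge1$ we have $y^p\le n^\beta+y^\alpha/n$, because
$y^p>n^\beta$ implies $y^{\alpha-p}>n$. In view of \eqref{dyadic}, it
suffices to show that $2^{-j}(b_j'')^\alpha/n_j$ is summable over $j$ with
$n_j\geq1$. If the maximum in $b_j''$ is attained at $m=1$, this term is
$v_jQ(v_j)^\alpha$, and \eqref{lacunary} applies. If it is attained at some
$m\ge2$, then the bound $Q(v)^\alpha\le\E|X|^\alpha/v$ shows that the term is
at most $j^\alpha2^{-j/2}\,\E|X|^\alpha$. This proves \eqref{jumps}.

Now let $\alpha<p+2$, and assume (i) and $\E T^\beta<\infty$. Put
$\theta:=\min(\alpha,2)$. Theorem~\ref{thm:constant}, with exponent $\theta$
and the time $k\ind[S_k>0]$, gives $\kappa(k)=2\E S_k^+=O(k^{1/\theta})$.
Hence $b_j'=O(jn_j^{1/\theta})$. Since $\theta>\alpha-p$, we have
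$p/\theta<\beta$. By Young's inequality,
$(b_j')^p=O(n_j^\beta+j^L)$ for some constant $L$. So
$\sum_j2^{-j}(b_j')^p<\infty$ by \eqref{dyadic}. Together with \eqref{jumps}
and Theorem~\ref{thm:main}, this gives (ii).

We turn to the last assertion. Let $X$ be nonconstant with
$\E|X|^{p+2}<\infty$. By the central limit theorem and the variance bound,
$\kappa(k)\asymp\sqrt k$, with constants depending on the law of $X$. So
$b_j'\asymp\sqrt{n_j\min(j,n_j)}$. We claim that
\begin{equation}\label{loglaw}
\sum_j2^{-j}\bigl(n_j\min(j,n_j)\bigr)^{p/2}<\infty
\quad\text{if and only if}\quad\E(T\log^+T)^{p/2}<\infty.
\end{equation}
If the series converges, then $n_j^{p/2}=O(2^j)$. Thus
$\log^+n_j=O(\min(j,n_j))$, and \eqref{dyadic} shows that the expectation is
finite. Conversely, the terms with $n_j<2^{j/(2p)}$ are at most
$j^{p/2}2^{-3j/4}$. For the other terms $j\le2p\log_2n_j$, and \eqref{dyadic}
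applies again. This proves \eqref{loglaw}. When its two conditions hold we
also have $\E T^{p/2}<\infty$, so \eqref{jumps} applies with $\alpha=p+2$.
Theorem~\ref{thm:main} now gives the assertion.

Finally, let $\alpha\ge p+2$, so that $\beta\le p/2$. Suppose that (ii) holds
for a nonconstant $X$. Then (i) holds, so $\E|X|^{p+2}<\infty$. Any law with
$\E T^{p/2}<\infty$ and $\E(T\log^+T)^{p/2}=\infty$ now contradicts the
assertion just proved.
\end{proof}

\section{The irregular case}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Put $t_0:=1$, and for $\ell\ge1$ define
\[
m_\ell:=4^\ell t_{\ell-1},\qquad t_\ell:=2^{-\ell}m_\ell^{m_\ell},\qquad
x_\ell:=m_\ell^{m_\ell-1}.
\]
These are powers of $2$, and $t_{\ell-1}<m_\ell\le x_\ell\le t_\ell$. Let
\[
\P(X=x_\ell)=1/t_\ell,\qquad\P(T=t_\ell)=m_\ell^{-m_\ell},
\]
with the remaining mass at $0$ in both cases. Then $\E T=1$ and
$\E X=\sum_\ell2^\ell/m_\ell\le1$.

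Define $\psi(0):=0$, $\psi(1):=1$, and $\psi(n):=t_\ell$ for
$t_{\ell-1}<n\le t_\ell$. Let $\Phi(x):=\sum_{n\ge1}(x-\psi(n))^+$. Since
$x_\ell\le\psi(n)$ for $n>t_{\ell-1}$,
\[
\E\Phi(X)\le\sum_\ell\frac{t_{\ell-1}x_\ell}{t_\ell}=\sum_\ell2^{-\ell}=1.
\]
If $T'$ has the law of $T$, then $\psi(T')=T'$ a.s., and so
\[
\E\max_{i\le T'}X_i\le\E\psi(T')+\sum_{n\geq1}\E(X_n-\psi(n))^+\le2.
\]
Moreover, for $n_j\geq1$ we have $\psi(n_j)=n_j$ and
$\Phi(x)\ge n_j(x-n_j)^+$. Hence
\[
2^{-j}Q(v_j)\le2^{-j}n_j+v_j\Phi(Q(v_j)).
\]
By \eqref{dyadic} and \eqref{lacunary}, the series in \eqref{nonneg} converges
when only $m=1$ is allowed.

Now take $m=m_\ell$ and $j=1+m\log_2m$. Then $2^{-j}<\P(T=t_\ell)$, so
$n_j\ge t_\ell\ge m$. Also $m\le j$ and $m2^{-j/m}/n_j<1/t_\ell$. Therefore
$b_j\ge mx_\ell=m^m$, that is, $2^{-j}b_j\ge\frac12$. This happens for
infinitely many $j$, so $H_1=\infty$. Theorem~\ref{thm:main} supplies a time
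$T'$ with the law of $T$ and $\E S_{T'}=\infty$.
\end{proof}

\noindent{\bf Remark.} The function $\psi$ in this proof is nondecreasing and
satisfies $\psi(n)\ge n$. Conditions (i) and (iii) of Theorem~\ref{thm:convex}
hold for it, while (ii) fails. So convexity in that theorem cannot be replaced
by these two properties.

\end{document}
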